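\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{\textbf{The Penrose transform for all massless\\ superconformal multiplets in six dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cohomology of $\cO(k)$ on six-dimensional $(N,0)$ supertwistor space, for every $N$ and $k$, over any convex region of complexified space-time. Each massless superconformal multiplet occurs once as an $H^3$ and once as an $H^2$, and there is no other cohomology in positive degree. We give an integral formula for the space-time superfield and prove that it is a bijection onto the solutions of the superfield constraints. We also give an explicit isomorphism from $H^2$ to $H^3$. The $(2,0)$ transform of Mason and Reid-Edwards, and the $(4,0)$ transform that they proposed, are special cases.
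\end{abstract}

\section{Introduction}

Twistor methods in four dimensions depend on the Penrose transform being an isomorphism. Every free field comes from exactly one cohomology class, and with supersymmetry one class carries a whole multiplet. The same would be useful in six dimensions, where the $(2,0)$ theory and Hull's conjectured $(4,0)$ theory \cite{Hull} have no conventional description. The bosonic transform is well understood there \cite{BE,MRT,SW1}. However, supertwistor space \cite{HS,Chern} is a quadric whose equation mixes even and odd coordinates, and the coefficients of a twistor superfield are not independent cohomology classes.

In \cite{MR} Mason and Reid-Edwards gave an integral formula taking an $H^3$ of weight $-2$ to a solution of the $(2,0)$ constraint of \cite{HST}. They did not prove that this map is bijective. They also suggested a $(4,0)$ formula and a relation between its $H^2$ and $H^3$ descriptions, and left both open. S\"amann and Wolf \cite{SW2} obtained Penrose--Ward correspondences for the $(1,0)$ and $(2,0)$ tensor multiplets, with non-abelian extensions; in the abelian case these concern weight zero. On space-time, the massless superconformal multiplets are known for all $N$ and are labelled by an integer $s\geq0$, twice the superspin. They have been described by constrained superfields \cite{FS} and by oscillators \cite{GT}, and the $(4,0)$ multiplet has recently been unfolded in oscillator form \cite{ISV}.

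In this article we establish the twistor description of all of them. Let $U\subset\C^6$ be convex and open, let $\cQ_U$ be the corresponding region of $(N,0)$ supertwistor space, and let ${\cal S}_s(U)$ be the space of holomorphic solutions of the constraints of \cite{FS}. We prove that, for all $N\geq1$ and $s\geq 0$, there are explicit isomorphisms
\begin{equation}\label{main}
H^2\big(\cQ_U,\cO(N-2+s)\big)\;\xrightarrow{\ \simeq\ }\;H^3\big(\cQ_U,\cO(N-4-s)\big)\;\xrightarrow{\ \simeq\ }\;{\cal S}_s(U)\,,
\end{equation}
and that every other $H^p(\cQ_U,\cO(k))$ with $p>0$ vanishes. The main observation is that the equation of the superquadric acts on twistor data as the raising operator of the $sl(2)$ that appears in the oscillator construction. Its kernel and cokernel give the two cohomology groups.

Section two fixes bosonic notation. In section three we review superspace and supertwistors and compute the cohomology. Section four gives the integral formula and proves that it is bijective, and section five treats $H^2$. The component fields and the $(4,0)$ case are described in section six. The analytic part of the argument is in the Appendix.

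\section{Twistor geometry}

Complexified space-time has coordinates $x^{AB}=-x^{BA}$, $A,B=1,\ldots,4$, and we normalise derivatives by $\nabla_{AB}x^{CD}=\delta_A^C\delta_B^D-\delta_A^D\delta_B^C$. Twistor space is the quadric $Q=\{\omega^A\pi_A=0\}\subset\CP^7$. The point $x$ corresponds to the $\CP^3$ given by $\omega^A=x^{AB}\pi_B$, which we call $S_x$. Throughout, $U$ is a non-empty convex open set and $Q_U=\bigcup_{x\in U}S_x$. For example, $U$ may be $\C^6$, a ball, or the forward tube on which positive frequency fields are holomorphic.

Let $\Gamma_n(U)$ be the space of holomorphic symmetric spinors with $\nabla_{[BC}\phi_{A_1]A_2\ldots A_n}=0$, or $\Box\phi=0$ when $n=0$. The bosonic Penrose transform \cite{BE,MRT,SW1} is the isomorphism
\begin{equation}\label{bos}
H^3(Q_U,\cO(-n-4))\simeq\Gamma_n(U)\,,\qquad \phi_{A_1\ldots A_n}=\int_{S_x}\D^3\pi\;\pi_{A_1}\cdots\pi_{A_n}\,f\,.
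\end{equation}
We shall need it only to identify component fields. All our cohomology is sheaf cohomology. We use the customary Dolbeault notation, but $\dbar$ is to be read as the \v Cech coboundary and $\int\D^3\pi$ as the trace $H^3(\CP^3,\cO(-4))\to\C$.

\section{$(N,0)$ Supertwistor Geometry}

\subsection{$(N,0)$ Superspace}

Superspace $\C^{6|8N}$ has coordinates $(x^{AB},\theta^{A\alpha})$, where $\alpha=1,\ldots,2N$ is an index for the R-symmetry group Sp$(N)$. We set $\theta^A_\alpha=\Omega_{\alpha\beta}\theta^{A\beta}$ and $\Omega^{\alpha\beta}\Omega_{\beta\gamma}=\delta^\alpha_\gamma$, and odd derivatives act from the left. Irreducible representations of GL$(4)$ and Sp$(N)$ are labelled by partitions, written $[\ell]$ and $(\mu)$ respectively. In particular $\Lambda^r_0=(1^r)$ consists of the trace-free skew tensors of rank $r\leq N$. The covariant derivatives are
$$
\cD_{A\alpha}=\frac{\p}{\p\theta^{A\alpha}}-\frac12\theta^B_\alpha\nabla_{AB}\,,\qquad \{\cD_{A\alpha},\cD_{B\beta}\}=-\Omega_{\alpha\beta}\nabla_{AB}\,.
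$$

For $s\geq0$ put $r_0=\max(N-s,0)$ and $n_0=\max(s-N,0)$. The multiplet with label $s$ is described by a superfield $\cW$ with $n_0$ symmetric spinor indices and $r_0$ skew trace-free R-symmetry indices, subject to \cite{FS}
\begin{equation}\label{con}
\begin{aligned}
s<N:&\qquad \big(\cD_{A\beta}\cW_{\alpha_1\ldots\alpha_{r_0}}\big)_{(2,1^{r_0-1})}=0\,,\\
s=N:&\qquad (\cD_{A\alpha}\cD_{B\beta}+\cD_{A\beta}\cD_{B\alpha})\cW-(A\leftrightarrow B)=0\,,\\
s>N:&\qquad \cD_{B\alpha}\cW_{AA_2\ldots A_{n_0}}-\cD_{A\alpha}\cW_{BA_2\ldots A_{n_0}}=0\,.
\end{aligned}
\end{equation}
The subscript in the first line denotes projection onto that representation of Sp$(N)$. These equations define ${\cal S}_s(U)$. For $N=2$, $s=0$ they are the tensor multiplet constraint of \cite{HST}.

Let $R=\C[\nabla_{AB}]$, let $\cU$ be the algebra generated by $R$ and the $\cD_{A\alpha}$, and let $\mathbb F(U)=\cO(U)\otimes\Lambda[\theta]$ be the space of superfields. The ordered products of distinct $\cD$'s are a basis of $\cU$ over $R$. Their values on a superfield at $\theta=0$ can be prescribed freely, and they determine the superfield. Thus $\mathbb F(U)\simeq\Hom_R(\cU,\cO(U))$, and for any $\cU$-module $L$, setting $\theta=0$ gives a bijection
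\begin{equation}\label{coind}
\Hom_{\cU}(L,\mathbb F(U))\simeq\Hom_R(L,\cO(U))\,.
\end{equation}

\subsection{$(N,0)$ Supertwistors}

Supertwistor space $\cQ\subset\CP^{7|2N}$ has homogeneous coordinates $(\omega^A,\pi_A,\eta^\alpha)$ and is the zero locus of
$$
E=\omega^A\pi_A-\tfrac12\eta^\alpha\eta_\alpha\,.
$$
We write $\cQ_U$ for the part lying over $Q_U$, and abbreviate $\kappa_A=\p/\p\omega^A$ and $\p_\alpha=\p/\p\eta^\alpha$. The supertranslate of a twistor function $G$ is
\begin{equation}\label{trans}
G_{x,\theta}=G\Big(\omega^A+x^{AB}\pi_B+\tfrac12\theta^{A\alpha}\theta^B_\alpha\pi_B+\eta^\alpha\theta^A_\alpha\,,\ \pi_A\,,\ \eta^\alpha+\theta^{A\alpha}\pi_A\Big)\,.
\end{equation}
This substitution preserves $E$. At $\omega=\eta=0$ it reduces to the incidence relations, which define a $\CP^3$ that we call $S_{x,\theta}$. Differentiating the arguments in \eqref{trans} shows that
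\begin{equation}\label{DQ}
\cD_{A\alpha}G_{x,\theta}=Q_{A\alpha}G_{x,\theta}\,,\qquad \nabla_{AB}G_{x,\theta}=P_{AB}G_{x,\theta}\,,
\end{equation}
where $Q_{A\alpha}=\pi_A\p_\alpha+\eta_\alpha\kappa_A$ and $P_{AB}=\pi_B\kappa_A-\pi_A\kappa_B$ act on the twistor variables of $G_{x,\theta}$.

The superconformal algebra $\g=osp(8|2N)$ consists of the linear vector fields that annihilate $E$. Assign \emph{degrees} $2,1,0$ to $\omega,\eta,\pi$. Then $\g=\n\oplus\g_0\oplus\bar\n$, where $\n$ is spanned by the $Q$'s and $P$'s and lowers the degree, $\g_0=gl(4)\oplus sp(N)$ preserves it, and $\bar\n$ raises it. We shall also use the ambient Laplacian
$$
\Delta=2\frac{\p^2}{\p\omega^A\p\pi_A}+\Omega^{\alpha\beta}\p_\alpha\p_\beta\,.
$$
For $f$ of homogeneity $w$ one has $\Delta(Ef)=2(w+4-N)f+E\Delta f$, and so by induction
\begin{equation}\label{lap}
\Delta(E^jf)=2j(w+3-N+j)E^{j-1}f+E^j\Delta f\,.
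\end{equation}
The quadratic Casimir of $\g$ acts on functions of homogeneity $k$ as $k(k+6-2N)-2E\Delta$. On the superquadric it is therefore the constant $k(k+6-2N)$.

\subsection{Twistor Superfields}

For $t\geq1$ let $\cO_t(k)$ be the sheaf of ambient functions of homogeneity $k$, modulo $E^t$. Thus $\cO(k)=\cO_1(k)$, and larger $t$ describes the formal neighbourhoods of $\cQ$.

We first consider Taylor expansions about $S_0$. Let $\cB(k)$ be the sheaf on $\CP^3$ of polynomials in $(\omega,\eta)$ with coefficients holomorphic in $\pi$, of total homogeneity $k$. In each degree it is a finite sum of line bundles. The Taylor coefficients of a section of $\cO_t(k)$ lie in the sheaf $\cA$ defined by
\begin{equation}\label{ses}
0\longrightarrow\cB(k-2t)\xrightarrow{\ E^t\ }\cB(k)\longrightarrow\cA\longrightarrow0\,.
\end{equation}
Let $L^p$ be the graded dual of $H^p(\CP^3,\cA)$, that is, the direct sum of the duals in each degree. It is an $R$-module, with $\nabla_{AB}$ acting as the transpose of $P_{AB}$. Any $v\in L^p$ can be paired with the Taylor expansion of $G_{x,0}$ to give a function of $x$. We prove in the Appendix that this pairing is an isomorphism:
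\begin{equation}\label{red}
H^p(\cQ_U,\cO_t(k))\simeq\Hom_R(L^p,\cO(U))\,,\qquad G\mapsto\big(v\mapsto\langle v,G_{x,0}\rangle\big)\,,
\end{equation}
for all $p,t,k$ and all $N\geq 0$. It remains to find the $L^p$.

Line bundles on $\CP^3$ have cohomology only in degrees $0$ and $3$. Hence \eqref{ses} gives $L^1=0$, and $L^p=0$ for $p\geq4$. Also $L^0$ is dual to the polynomials of homogeneity $k$ modulo $E^t$. It is finite-dimensional and the $\nabla$'s are nilpotent on it, so \eqref{red} says that $H^0$ consists of just these polynomials.

For the remaining groups, introduce the algebra of operators
$$
\Phi=\C[\pi_A,\kappa_A]\otimes\Lambda[\p_\alpha]=\bigoplus_h\Phi_h\,,\qquad h=N+\#\pi-\#\kappa-\#\p\,,
$$
where $\#$ counts factors. By Serre duality on $\CP^3$, the graded dual of $H^3(\CP^3,\cB(k))$ is $\Phi_h$ with $h=N-4-k$, under the pairing
$$
\langle v,G\rangle=\int_{\CP^3}\D^3\pi\;(vG)\big|_{\omega=\eta=0}\,.
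$$
The transpose of multiplication by $E$ is $e=\pi_A\,\p/\p\kappa_A+e'$, where $e'$ is a non-zero multiple of the contraction of $\Lambda[\p_\alpha]$ with $\Omega$. The dual of the long exact sequence of \eqref{ses} is then
\begin{equation}\label{four}
0\longrightarrow L^3\longrightarrow\Phi_h\xrightarrow{\ e^t\ }\Phi_{h+2t}\longrightarrow L^2\longrightarrow0\,.
\end{equation}

Each of the two terms in $e$ is the raising operator of an $sl(2)$. Write $\langle n\rangle$ for the irreducible representation of dimension $n+1$. The classical Cauchy and Lefschetz decompositions (see \cite{Howe}) are
\begin{equation}\label{CL}
\C[\pi,\kappa]=\bigoplus_{n,j\geq0}[n+j,j]\otimes\langle n\rangle\,,\qquad \Lambda[\p]=\bigoplus_{m=0}^N\Lambda_0^{N-m}\otimes\langle m\rangle\,.
\end{equation}
So $\Phi$ is a sum of finite-dimensional representations of the diagonal $sl(2)$, with raising operator $e$ and weight $h$. It follows that $e:\Phi_h\to\Phi_{h+2}$ is injective for $h\leq-1$ and surjective for $h\geq-1$, and that $e^t:\Phi_{-t}\to\Phi_t$ is bijective. By \eqref{red} and \eqref{four},
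\begin{equation}\label{van1}
H^3(\cQ_U,\cO(k))=0\quad(k>N-4)\,,\qquad H^2(\cQ_U,\cO(k))=0\quad(k<N-2)\,,
\end{equation}
\begin{equation}\label{van2}
H^2(\cQ_U,\cO_t(N-4+t))=H^3(\cQ_U,\cO_t(N-4+t))=0\quad(t\geq1)\,.
\end{equation}
Together with the vanishing of $L^1$ and $L^{p\geq4}$, equation \eqref{van1} proves the vanishing statement of the Introduction.

For $t=1$ and $k=N-4-s$, the module $L^3$ is the space $L_s=\Phi_s\cap\ker e$ of highest weight vectors of weight $s$. This is the doubleton module of \cite{GT}. The Clebsch--Gordan rule gives
\begin{equation}\label{Ls}
L_s=\bigoplus\,[n+j,j]\otimes\Lambda_0^{N-m}\,,
\end{equation}
where the sum is over $j\geq0$, $0\leq m\leq N$ and $n=|m-s|,|m-s|+2,\ldots,m+s$. The unique summand with the fewest boxes in its GL$(4)$ partition is
$$
V=[n_0]\otimes\Lambda_0^{r_0}\,.
$$
It is spanned by the monomials in $\pi$ of order $n_0$ when $s\geq N$, and by the trace-free products of $r_0$ factors $\p_\alpha$ when $s\leq N$.

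\section{The Supersymmetric Penrose Transform}

\subsection{The integral formula}

For $G\in H^3(\cQ_U,\cO(N-4-s))$ and $v\in L_s$, define the superfield
$$
\cW_v(x,\theta)=\langle v,G_{x,\theta}\rangle\,.
$$
The operator $v$ differentiates off the superquadric. Nevertheless $\cW_v$ does not depend on how $G$ is extended, because $\langle v,EF\rangle=\langle ev,F\rangle=0$.

By \eqref{trans}, applying $\p_\alpha$ to $G_{x,\theta}$ amounts to applying
$$
\cD_\alpha=\frac{\p}{\p\eta^\alpha}+\theta^B_\alpha\frac{\p}{\p\omega^B}
$$
to $G$. Restricting $v$ to $V$ therefore gives our integral formula,
\begin{equation}\label{int}
\cW_{A_1\ldots A_{n_0}\,\alpha_1\ldots\alpha_{r_0}}(x,\theta)=\int_{S_{x,\theta}}\D^3\pi\;\pi_{A_1}\cdots\pi_{A_{n_0}}\,\big(\cD_{\alpha_1}\cdots\cD_{\alpha_{r_0}}\big)_0\,G\,,
\end{equation}
where the subscript $0$ denotes the trace-free part. For $N=2$, $s=0$ this is the formula of \cite{MR}, up to normalisation. Contracting \eqref{int} with a basis of an isotropic $r_0$-plane in $\C^{2N}$ gives a Berezin integral over a linear $\CP^{3|r_0}\subset\cQ$. Since $V$ is annihilated by $\bar\n$, the map is superconformally covariant, with $\cW$ a primary superfield of dimension $2+n_0/2$.

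Now let $\cD_{A\alpha}$ and $\nabla_{AB}$ act on $L_s$ by
$$
\langle\cD_{A\alpha}v,F\rangle=(-1)^{|v|}\langle v,Q_{A\alpha}F\rangle\,,\qquad\langle\nabla_{AB}v,F\rangle=\langle v,P_{AB}F\rangle\,.
$$
This is the contragredient action of $-Q$ and $-P$, and it identifies $\cU$ with the enveloping algebra of $\n$. By \eqref{DQ}, the map $v\mapsto\cW_v$ is $\cU$-linear, and at $\theta=0$ it is the pairing in \eqref{red}. Combining \eqref{red} with \eqref{coind}, we obtain a bijection
\begin{equation}\label{half}
H^3(\cQ_U,\cO(N-4-s))\simeq\Hom_{\cU}(L_s,\mathbb F(U))\,.
\end{equation}
The next subsection shows that the right hand side is exactly ${\cal S}_s(U)$.

\subsection{Superfield constraints}

We must show that $V$ generates $L_s$ over $\cU$, and that all relations follow from \eqref{con}. We use the Casimir argument of Kostant \cite{Kostant}; see \cite{CKW} for its use on oscillator modules with a different parabolic subalgebra.

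The $\g_0$-summand of $L_s$ with label $[\ell]\otimes(\mu)$ has highest weight
$$
\lambda=\sum_A(\ell_A+1)\,\epsilon_A+\sum_a\mu_a\,\delta_a\,,
$$
where the shift by one comes from the measure $\D^3\pi$. We use the same labelling for the other modules below. The invariant form is $(\epsilon_A,\epsilon_B)=\delta_{AB}$, $(\delta_a,\delta_b)=-\delta_{ab}$. The roots of $\n$ are $\epsilon_A+\epsilon_B$ $(A<B)$ and $\epsilon_A\pm\delta_a$. Taking these to be negative, the Weyl vector is
$$
\rho=\sum_A(N+1-A)\,\epsilon_A+\sum_a(N+1-a)\,\delta_a\,.
$$
The Casimir acts on $L_s$ as $k(k+6-2N)$ with $k=N-4-s$. Subtracting this value from $(\lambda,\lambda+2\rho)$ leaves
\begin{equation}\label{chi}
\chi=\sum_A\ell_A(\ell_A+2N+4-2A)-\sum_a\mu_a(\mu_a+2N+2-2a)+(N+1)^2-(s+1)^2\,.
\end{equation}

Let $M$ be any $\g$-module that is a sum of finite-dimensional irreducible $\g_0$-modules and has the same Casimir value as $L_s$. Order the Casimir with the elements of $\n$ on the left. It then acts on a summand of $M/\n M$ of highest weight $\lambda$ as $(\lambda,\lambda+2\rho)$. Hence \emph{every summand of $M/\n M$ has $\chi=0$}.

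On the summands \eqref{Ls}, with $r=N-m$, formula \eqref{chi} becomes
\begin{equation}\label{chiL}
\chi=\big[(n+m+1)^2-(s+1)^2\big]+2nr+2j(n+j+2N+1)\,.
\end{equation}
Since $n+m-s$ is even and non-negative, the bracket is either zero or at least $8$. Thus $\chi\geq0$, with equality only when $n+m=s$, $nr=0$ and $j=0$. These conditions single out $V$. So $L_s/\n L_s=V$, and induction on the degree gives $L_s=\cU V$.

Next let $\widetilde V=\cU\otimes V$ be the $\g$-module induced from $V$, and let $K$ be the kernel of the surjection $\widetilde V\to L_s$. The Casimir has the same value on $\widetilde V$, and hence on $K$. Let $\mathfrak d=[1]\otimes(1)$ be the span of the $\cD_{A\alpha}$. The $\nabla$'s are anticommutators of $\cD$'s, so $\n K=\mathfrak dK$ and $K\subset\mathfrak d\widetilde V$. Therefore $K/\n K$ is a submodule of $\mathfrak d\widetilde V/\mathfrak dK$, which is a quotient of $\mathfrak d\otimes L_s$. We conclude that every summand of $K/\n K$ occurs in $\mathfrak d\otimes L_s$ and has $\chi=0$.

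A summand of $\mathfrak d\otimes L_s$ is obtained from one in \eqref{Ls} by adding a box to $\ell=[n+j,j]$ and adding or removing a box in $\mu=(1^r)$. By \eqref{chi}, these operations change $\chi$ as follows.
$$
\begin{array}{ll}
\text{add to row 1 of }\ell & +\,2(n+j)+2N+3\\
\text{add to row 2 of }\ell\quad(n\geq1) & +\,2j+2N+1\\
\text{add to row 3 of }\ell\quad(j\geq1) & +\,2N-1\\[3pt]
\text{add to row 1 of }\mu\quad(r\geq1) & -\,(2N+3)\\
\text{add to row }r+1\text{ of }\mu\quad(r<N)\qquad & -\,(2N+1-2r)\\
\text{remove a box from }\mu & \text{an increase}
\end{array}
$$
If $j\geq1$ then \eqref{chiL} is at least $4N+4$, and zero cannot be reached. So $j=0$, and the total is zero in only three ways.
\begin{itemize}
\item We start from $\chi=0$ with $n=0$ and $r\geq1$, and add to row 1 of both partitions. This requires $s<N$ and gives $\tau=[1]\otimes(2,1^{r_0-1})$.
\item We start from $\chi=2$, and add to row 2 of $\ell$ and row 1 of $\mu$. By \eqref{chiL}, $\chi=2$ forces $n=r=1$ and $n+m=s$. This requires $s=N$ and gives $\tau=[1,1]\otimes(2)$.
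\item We start from $\chi=0$ with $n\geq1$ and $r=0$, and add to row 2 of $\ell$ and to the empty partition $\mu$. This requires $s>N$ and gives $\tau=[n_0,1]\otimes(1)$.
\end{itemize}
For each $s$ there is thus a single possible type $\tau$, and $K$ is generated by its summands of that type.

The number of boxes in $\ell$ fixes the degree. In the first and third cases $\tau$ can occur in $\widetilde V$ only within $\mathfrak d\otimes V$, where it occurs once. In the second case it can occur only within
$$
\Lambda^2\mathfrak d\oplus\mathrm{span}(\nabla_{AB})=\big([2]\otimes\Lambda^2\C^{2N}\big)\oplus\big([1,1]\otimes(2)\big)\oplus[1,1]\,,
$$
where again it occurs once. In each case this one copy is spanned by the left hand side of \eqref{con}. Moreover $\tau$ does not occur in $L_s$. In the first two cases this is because $\mu_1=2$. In the third it would need $j=1$ and $n+m=s-2$ in \eqref{Ls}, which is excluded. Hence $\tau\subset K$, and
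$$
L_s=(\cU\otimes V)/\,\cU\tau\,.
$$

A $\cU$-linear map $L_s\to\mathbb F(U)$ is therefore the same thing as a superfield $\cW$ satisfying \eqref{con}. With \eqref{half}, this proves that \emph{the integral \eqref{int} is a bijection from $H^3(\cQ_U,\cO(N-4-s))$ onto ${\cal S}_s(U)$}.

\section{Superfields for $H^2$ representatives}

In the bosonic theory the $H^3$ of a field is the obstruction to extending its $H^2$ off the quadric \cite{MRT}, and a $(2,0)$ version of this relation was written down in \cite{MR}. The general statement follows from \eqref{van2}. Put $k=N-2+s$ and $\cO_0=0$, and consider the exact sequences
\begin{gather*}
0\longrightarrow\cO_s(N-4+s)\xrightarrow{\ E\ }\cO_{s+1}(k)\longrightarrow\cO(k)\longrightarrow0\,,\\
0\longrightarrow\cO(N-4-s)\xrightarrow{\ E^{s+1}\ }\cO_{s+2}(k)\longrightarrow\cO_{s+1}(k)\longrightarrow0\,.
\end{gather*}

In the first sequence, the left hand sheaf has no $H^2$ or $H^3$, by \eqref{van2} with $t=s$. So every $C\in H^2(\cQ_U,\cO(k))$ extends uniquely to a class in $H^2(\cQ_U,\cO_{s+1}(k))$. In the second, the middle sheaf has no $H^2$ or $H^3$, by \eqref{van2} with $t=s+2$. So the connecting map is an isomorphism. In terms of the extended representative it is given by
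\begin{equation}\label{obs}
\dbar C=E^{s+1}G\,.
\end{equation}
Thus \emph{$C\mapsto G$ is an isomorphism from $H^2(\cQ_U,\cO(N-2+s))$ onto $H^3(\cQ_U,\cO(N-4-s))$}. It is superconformally invariant, since $E$ is. This completes the proof of \eqref{main}.

One need not find the preferred extension in order to compute $G$. Extend a representative of $C$ to the ambient space in any way. Then $\dbar C/E$ is a cocycle of ambient functions along $\cQ_U$, and a change of extension or representative alters it by a coboundary. The class of $\Delta^s(\dbar C/E)|_{\cQ}$ is therefore well defined, and we may evaluate it using \eqref{obs}. Applying \eqref{lap} $s$ times with $w=N-4-s$ gives
$$
\Delta^s(E^sG)\big|_{\cQ}=\prod_{j=1}^s2j(j-s-1)\;G\,,
$$
as in the ambient construction of conformal powers of the Laplacian \cite{GJMS}. Hence, for an arbitrary extension,
\begin{equation}\label{CtoG}
G=\frac{1}{(-2)^s(s!)^2}\;\Delta^s\!\left(\frac{\dbar C}{E}\right)\bigg|_{\cQ}\,.
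\end{equation}
Substituting \eqref{CtoG} into \eqref{int} gives an integral formula for $\cW$ directly in terms of $C$.

\section{Component fields}

The bosonic $sl(2)$ in \eqref{CL} commutes with the $P_{AB}$. So each $M_n=\bigoplus_j[n+j,j]$ is an $R$-module, and \eqref{Ls} is a decomposition of $R$-modules. Now $M_n$ is the module $L_n$ for $N=0$, so \eqref{red} and \eqref{bos} give $\Hom_R(M_n,\cO(U))\simeq\Gamma_n(U)$. Each of the three spaces in \eqref{main} is therefore isomorphic to
\begin{equation}\label{comp}
\bigoplus_{m=0}^N\ \ \bigoplus_{n=|m-s|,\,|m-s|+2,\ldots,\,m+s}\Lambda_0^{N-m}\otimes\Gamma_n(U)\,.
\end{equation}
For $N=1$, the values $s=0$ and $s=1$ give the hypermultiplet and the tensor multiplet. For $N=2$, $s=0$ we find $5\,\Gamma_0\oplus4\,\Gamma_1\oplus\Gamma_2$. The sixth scalar that appears in the $\eta$-expansion of $G$ is absent because it is not annihilated by $e$.

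\subsection{$(4,0)$ Superconformal Theory}

For $N=4$ and $s=0$, the superfield $G$ has weight $0$ and $C$ has weight $2$. Formula \eqref{int} becomes
$$
\cW_{\alpha\beta\gamma\delta}(x,\theta)=\int_{S_{x,\theta}}\D^3\pi\;\big(\cD_\alpha\cD_\beta\cD_\gamma\cD_\delta\big)_0\,G\,,
$$
which has the form anticipated in \cite{MR}. The superfield lies in the ${\bf 42}$ of Sp$(4)$ and its derivative lies in ${\bf 8}\otimes{\bf 42}={\bf 288}\oplus{\bf 48}$. The constraint is the vanishing of the ${\bf 288}$, and every solution comes from exactly one class $G$. By \eqref{comp} the field content is
$$
42\,\Gamma_0\oplus48\,\Gamma_1\oplus27\,\Gamma_2\oplus8\,\Gamma_3\oplus\Gamma_4\,,
$$
which is Hull's multiplet \cite{Hull}. Finally, \eqref{obs} reads $\dbar C=EG$. This is the relation conjectured in \cite{MR}, and it is an isomorphism.

\section{Discussion}

Over a convex region, the cohomology in positive degree of the sheaves $\cO(k)$ on $(N,0)$ supertwistor space consists of two copies of each massless superconformal multiplet. The two weights in \eqref{main} add up to $2N-6$, which is the weight of the Berezinian of $\cQ$. Thus the bilinear expression $G\wedge\dbar C$ used in the actions of \cite{MR} has the correct weight for every $N$ and $s$.

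Weight zero is of particular interest, since it is the starting point for non-linear constructions such as \cite{SW2}. By \eqref{main} and \eqref{van1}, $H^2(\cQ_U,\cO)$ is non-zero only for $N\leq2$, and $H^3(\cQ_U,\cO)$ is non-zero only for $N\geq4$. So the linearised gerbe description of the tensor multiplets has no analogue for $N\geq3$. The $(4,0)$ multiplet appears instead as $H^3(\cQ_U,\cO)$, one degree higher, which suggests that 2-gerbes are the objects to deform. Our results concern free fields only, and leave open whether any such deformation exists.

\appendix

\section{Reduction to Taylor coefficients}

Here we prove \eqref{red}. The method is to view the transform as a system of differential equations, in the spirit of \cite{DS}; in our case the system has constant coefficients. We use two published theorems.

The first is due to Buchdahl \cite{Buchdahl}. If $\mu:F\to X$ is a surjective holomorphic submersion with contractible fibres, and $\cal E$ is the sheaf of sections of a holomorphic vector bundle on $X$, then $H^p(X,{\cal E})\simeq H^p(F,\mu^{-1}{\cal E})$ for all $p$.

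The second is the theorem of Ehrenpreis, Malgrange and Palamodov \cite[\S7.6]{Hormander}. On a convex open set, a constant coefficient system with smooth right hand side has a smooth solution whenever the algebraic compatibility conditions hold. Equivalently, $C^\infty(U)$ is an injective module over $R'=\C[\nabla,\bar\nabla]$. Since $\cO(U)=\Hom_{R'}(R,C^\infty(U))$ with $R=R'/(\bar\nabla)$, it follows that $\Hom_R(-,\cO(U))$ is an exact functor.

\paragraph{The pull-back.} Let $F=U\times\CP^3$, with $\mu:F\to Q_U$ given by $\mu(x,\pi)=(x^{AB}\pi_B,\pi_A)$. The fibres are intersections of $U$ with affine 3-planes, so they are convex. The powers of the ideal $(E,\eta)$ give a finite filtration of $\cO_t(k)$ whose quotients are vector bundles on $Q$. Buchdahl's theorem and the five lemma give
$$
H^p(\cQ_U,\cO_t(k))\simeq H^p(F,\mu^{-1}\cO_t(k))\,.
$$

\paragraph{Local structure.} Let $\cN$ be the graded dual of $\cA$. It is a sheaf of modules over $\cO_{\CP^3}\otimes R$, because $P_{AB}$ does not differentiate $\pi$. On the patch $\pi_1=1$ we may use $(\pi_a,\omega^a,E,\eta)$, $a=2,3,4$, as ambient coordinates; the other patches are similar. A section of $\cO_t(k)$ is then
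$$
G=\sum_{i<t,\ I}E^i\eta^I\,g_{iI}(\pi_a,\omega^a)\,,
$$
where $\eta^I$ runs over the monomials in $\eta$. Sections of $\cA$ have the same form with $g_{iI}$ polynomial in $\omega^a$. In these coordinates $P_{a1}=\p/\p\omega^a$ and $P_{ab}=\pi_bP_{a1}-\pi_aP_{b1}$. Hence $\cN$ is locally a sum of $4^Nt$ copies of
$$
(\cO_{\CP^3}\otimes R)/(\Pi_{23},\Pi_{24},\Pi_{34})\,,\qquad\Pi_{ab}=\nabla_{ab}-\pi_b\nabla_{a1}+\pi_a\nabla_{b1}\,,
$$
with generators the functionals $G\mapsto g_{iI}(\pi_a,0)$.

The $\Pi_{ab}$ are commuting vector fields on $F$ that span the tangent spaces to the fibres of $\mu$. The Koszul complex on the $\Pi_{ab}$ is a free resolution of the quotient above. Applying $\Hom(-,\cO_F)$ to it, over $\cO_{\CP^3}\otimes R$, gives the de Rham complex along the fibres. The Poincar\'e lemma therefore shows that
\begin{equation}\label{ext}
{\cal H}om(\cN,\cO_F)\simeq\mu^{-1}\cO_t(k)\,,\qquad{\cal E}xt^i(\cN,\cO_F)=0\quad(i>0)\,.
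\end{equation}
The first isomorphism sends $G$ to the map $\nu\mapsto\nu(G_{x,0})$, and so is independent of the patch.

\paragraph{A global resolution.} The local description also shows that $\cN$ is a graded coherent algebraic sheaf on $\CP^3\times\mathrm{Spec}\,R$. By Serre's finiteness theorem, $\bigoplus_{d\geq0}H^0(\CP^3,\cN(d))$ is finitely generated over $\C[\pi]\otimes R$. A finite graded free resolution of this module gives a resolution $\cP_\bullet\to\cN$ in which each $\cP_i$ is a finite sum of sheaves $\cO(-d)\otimes R$ with $d\geq0$.

By \eqref{ext}, ${\cal H}om(\cP_\bullet,\cO_F)$ is a resolution of $\mu^{-1}\cO_t(k)$ by sums of the sheaves $\cO_F(d)$. These have no higher cohomology, since $U$ is Stein and $d\geq0$. The complex of global sections is $\Hom_R(C_\bullet,\cO(U))$, where $C_\bullet$ is the complex of free $R$-modules obtained by replacing each $\cO(-d)$ in $\cP_\bullet$ with $H^0(\CP^3,\cO(d))^*$. Exactness of $\Hom_R(-,\cO(U))$ now gives
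\begin{equation}\label{last}
H^p(\cQ_U,\cO_t(k))\simeq\Hom_R(H_p(C_\bullet),\cO(U))\,.
\end{equation}

\paragraph{Identifying the module.} In each degree, $\cP_\bullet\to\cN$ is a finite exact sequence of vector bundles on $\CP^3$, so its dual is exact. The graded dual of $\cP_\bullet$ is thus a resolution of $\cA$ by sums of the sheaves $\cO(d)\otimes\C[x]$, which again have no higher cohomology. Its complex of global sections is the graded dual of $C_\bullet$. Hence $H_p(C_\bullet)=L^p$ as $R$-modules.

Finally, Taylor expansion about a point $x\in U$ maps the first resolution, restricted to $\{x\}\times\CP^3$, to the second, degree by degree. On the resolved sheaves it sends $G$ to the Taylor series of $G_{x,0}$ about $S_0$. So \eqref{last} sends $G$ to $v\mapsto\langle v,G_{x,0}\rangle$, which is \eqref{red}.

\end{document}
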